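\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\one}{{\bf 1}}
\def\eps{\varepsilon}

\title{The $N$-membrane problem in arbitrary dimension: uniqueness of blow-ups and structure of the free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ ordered elastic membranes over a domain of $\R^d$, subject to constant forces, for arbitrary $N$ and $d$. We prove that the blow-up at a contact point is unique, with a logarithmic rate of convergence, as soon as one blow-up is built from one-dimensional solutions and quadratic polynomials. This settles, in dimension $d\ge3$, the cases of unstable half-space profiles with $N\ge4$ and of hybrid profiles, which were left open by Savin and Yu. Moreover, we deduce that outside a set of Hausdorff dimension at most $d-3$ all blow-ups are unique and the free boundaries are covered by countably many $C^1$ hypersurfaces.
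\medskip

\noindent{\footnotesize\textbf{AMS-Subject Classification}. 35R35, 35J87, 49Q20.}
\end{abstract}

\tableofcontents

\section{Introduction}

A basic question in a free boundary problem is whether the rescalings of a solution around a point have a single limit. For the classical obstacle problem the answer is positive at every point and in every dimension, and the fine description of the free boundary rests on this fact, see \cite{caf,weiss,monneau,csv1,fs}. Much less is known for systems in which several free boundaries cross and interact.

The model case is the $N$-membrane problem of Chipot and Vergara-Caffarelli \cite{cv}. Given an open set $\Omega\subset\R^d$, $d\ge2$, and constants $f_1>\dots>f_N$, one considers local minimizers of
\begin{equation}\label{energy}
\sum_{i=1}^N\int_\Omega\Big(\frac12|\nabla u_i|^2+f_iu_i\Big)dx\qquad\text{under the constraint}\qquad u_1\ge u_2\ge\dots\ge u_N.
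\end{equation}
We call $g_J:=u_J-u_{J+1}$ the \emph{gaps} and $\Gamma_J:=\Omega\cap\partial\{g_J>0\}$ the \emph{free boundaries}, for $J=1,\dots,N-1$. For $N=2$ this is the obstacle problem. In general the free boundaries are porous \cite{lr}. Savin and Yu \cite{sy1} proved that $u\in C^{1,1}_{loc}$ and classified the homogeneous solutions in the plane. In \cite{sy3} they proved uniqueness of blow-ups for $d=2$ and every $N$.

In higher dimension the reference is \cite{sy2}, which treats $N=3$. There, the points at which the two free boundaries meet are studied according to four profiles: stable half-space, unstable half-space, hybrid and parabola solutions. Uniqueness of blow-ups is obtained for all but the hybrid ones, and the unstable points are shown to lie locally on a hypersurface. The result on parabola solutions holds for any $N$. The hybrid points are left for future work, and the extension to $N\ge4$ of the results on half-space profiles is described as out of reach. The purpose of this paper is to prove uniqueness of blow-ups at all these profiles, and at their analogues for $N$ membranes, in every dimension.
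\smallskip

Let us fix the terminology. If $g_J(x_0)>0$, then the membranes above and below the $J$-th gap do not interact near $x_0$. So every maximal family of membranes touching at $x_0$ can be studied separately, and it is enough to consider points where $g(x_0)=0$. A \emph{blow-up} at such a point is a limit, along a sequence $r\to0$, of
\[
g_{x_0,r}(x):=r^{-2}g(x_0+rx).
\]
Every blow-up is a \emph{cone}, that is, the vector of gaps of a $2$-homogeneous solution in $\R^d$. The \emph{spine} of a cone $v$ is the subspace $\{z:\partial_zv\equiv0\}$.

\begin{definition}\label{defsplit}
Given a cone $v$, let $I(v)$ be the set of indices $J$ such that $\{v_J=0\}$ has positive measure. We say that $v$ is \emph{split} if, for each maximal interval of consecutive indices in $I(v)$, the corresponding gaps are functions of a single variable $x\cdot e$. The unit vector $e$ may depend on the interval. We say that $v$ is a \emph{half-space cone} if, for one unit vector $e$,
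\[
v_J(x)=c_J(\sigma_J\,x\cdot e)_+^2,\qquad c_J>0,\quad\sigma_J\in\{-1,1\},\qquad\text{for all }J.
\]
\end{definition}

Half-space cones are split. They are the stable ones when all the signs $\sigma_J$ agree, and the unstable ones otherwise. Hybrid and parabola solutions are split as well. We can now state the main result.

\begin{theorem}\label{main}
Let $d\ge2$, $N\ge2$ and $g(x_0)=0$. Assume that some blow-up $v$ at $x_0$ is split. Then $v$ is the only blow-up at $x_0$, and for small $r$
\[
\|g_{x_0,r}-v\|_{L^2(\partial B_1)}\le C|\log r|^{-\gamma}.
\]
Here $\gamma=1$ if $d\le5$ or if $v$ is a half-space cone, and $\gamma=\frac2{d-3}$ otherwise.
\end{theorem}

Logarithmic moduli are natural in this problem: for $N=3$ they are sharp for the free boundaries near stable points \cite{sy2}. The convergence in Theorem \ref{main} is locally uniform among points with the same Weiss density $\vartheta$ (see Section \ref{ssphere}), and this yields a covering result.

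\begin{theorem}\label{cover}
In the setting of Theorem \ref{main}, let $k$ be the dimension of the spine of $v$. Then, in a neighborhood of $x_0$, the set
\[
Z:=\{x:\ g(x)=0,\ \vartheta(x)\ge\vartheta(x_0)\}
\]
is contained in a $k$-dimensional $C^1$ manifold. If $v$ is a half-space cone, then $Z$ is locally contained in a $C^1$ hypersurface whose normal has modulus of continuity $C/|\log r|$.
\end{theorem}

The set $Z$ contains all points at which a rotation of $v$ is a blow-up. So Theorem \ref{cover} is the counterpart for every $N$, with a logarithmic instead of a H\"older modulus, of the theorem on unstable points in \cite{sy2}. Finally, using the planar classification of \cite{sy1}, we obtain a statement with no assumption on blow-ups.

\begin{theorem}\label{structure}
Let $d\ge3$ and $N\ge2$. There is a set $\Sigma\subset\Omega$ of Hausdorff dimension at most $d-3$, countable if $d=3$, with the following properties. At every point outside $\Sigma$, each maximal family of touching membranes has a unique blow-up, which is split. Each set $\Gamma_J\setminus\Sigma$ is covered by countably many $C^1$ hypersurfaces.
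\end{theorem}

We do not decide whether cones which are not split exist for $d\ge3$ and general $N$. In particular we do not claim that $\Sigma$ is empty.
\smallskip

Our starting point is an idea of Cesaroni and Cirant \cite{cc}, who considered $N$ agents on a line with a constraint on their mutual distances. Moving one agent may violate such a constraint, while moving a whole block of agents does not. They therefore wrote the optimality conditions for the differences between the barycenters of complementary blocks, which determine all the gaps. In \eqref{energy} the same variables satisfy equations containing one multiplier each; for $N=3$ they are the unknowns used in \cite{sy2}. This allows us to estimate the forces exchanged between different groups in a split cone, and to write the one-dimensional solutions by means of a finite-dimensional quadratic maximization.

The main difficulty lies in the half-space cones. The linearized problem allows each free boundary to rotate independently of the others, and the obstruction to such rotations is a cubic energy $\Psi$, which in general is neither smooth nor of one sign. We show that $\Psi$ is concave under displacements of whole blocks of consecutive free boundaries with the same sign $\sigma_J$, and positive on a complementary subspace, up to common rotations. This saddle structure excludes nontrivial critical points in every dimension (Proposition \ref{nocrit}), and leads to a \L ojasiewicz inequality.

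Several tools are borrowed. The one-dimensional profiles with displaced free boundaries, and their use as approximate solutions, are due to Savin and Yu \cite{sy2,sy3}, whose planar analysis also relies on a non-degeneracy property of these profiles. The passage from a \L ojasiewicz inequality to uniqueness is Simon's \cite{simon}, see also \cite{as} for the role of the reduced energy. Inequalities of this type for the scalar obstacle problem were introduced in \cite{csv1,csv2}. Testing against harmonic quadratic polynomials, as in Section \ref{ssplit}, is in the spirit of \cite{asw}.

\section{Preliminary results}

\subsection{Barycenters and optimality conditions}

We will use the following two facts from \cite{sy1}. The second is needed only for Theorem \ref{structure}, and we phrase it in the language of Definition \ref{defsplit}.

\begin{theorem}[Savin--Yu]\label{known}
Local minimizers of \eqref{energy} belong to $C^{1,1}_{loc}(\Omega)$. If $d=2$, every cone is split.
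\end{theorem}

Where some gaps vanish identically, the corresponding membranes can be merged into one. Its weight is their number and its force is the mean of their forces. To include this situation we allow weights $\omega_i>0$ in front of the terms of \eqref{energy}. Let $n:=N-1$, $M_J:=\omega_1+\dots+\omega_J$, let $\bar u$ be the weighted mean of the $u_i$, and set
\[
S_J:=\sum_{i\le J}\omega_i(u_i-\bar u)=\frac{M_J(M_N-M_J)}{M_N}\Big(\frac1{M_J}\sum_{i\le J}\omega_iu_i-\frac1{M_N-M_J}\sum_{i>J}\omega_iu_i\Big).
\]
Up to a factor, these are the differences of barycenters of \cite{cc}. Since $S_0=S_N=0$, we have $g=AS$, where $A$ is the symmetric tridiagonal $n\times n$ matrix with
\[
A_{JJ}=\frac1{\omega_J}+\frac1{\omega_{J+1}},\qquad A_{J,J+1}=-\frac1{\omega_{J+1}}.
\]
We put $\ell_J:=f_J-f_{J+1}>0$, $L:={\rm diag}(\ell)$, $F:=A^{-1}\ell$ and $\one:=(1,\dots,1)$. Norms of vectors of gaps refer to the scalar product $\langle a,b\rangle:=a\cdot A^{-1}b$. For $I\subset\{1,\dots,n\}$, let $G^I$ be the inverse of the submatrix $A_{II}$, extended by zero, and let
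\[
\lambda^I:=G^I\ell,\qquad P^I:={\rm Id}-AG^I.
\]
Their elementary properties are collected in Lemma \ref{alg}.

\begin{lemma}\label{opt}
The function $\lambda:=F-\Delta S$ satisfies
\begin{equation}\label{EL}
\Delta g=\ell-A\lambda,\qquad g\ge0,\qquad\lambda\ge0,\qquad\lambda\cdot g=0,
\end{equation}
where inequalities are meant componentwise. Moreover $\lambda(x)=\lambda^{I(x)}$ a.e., where $I(x):=\{J:g_J(x)=0\}$. In particular $\lambda$ is bounded, and $\Delta g_J\ge\ell_J$ a.e. in $\{g_J>0\}$.
\end{lemma}

\begin{proof}
Adding the same test function to all the membranes shows that $\Delta\bar u$ is the weighted mean of the $f_i$. Hence $\lambda_J=\sum_{i\le J}\omega_i(f_i-\Delta u_i)$. Raising the first $J$ membranes by a nonnegative test function is admissible, so $\lambda_J\ge0$. In $\{g_J>0\}$ they can also be lowered, so $\lambda_J=0$ there. Finally $\Delta g_J=0$ a.e. in $\{g_J=0\}$, which gives $\lambda=\lambda^{I(x)}$. The last assertion follows from Lemma \ref{alg}.
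\end{proof}

From now on a \emph{solution} is a map $g\in C^{1,1}_{loc}$ satisfying \eqref{EL} for some $\lambda$. Limits of solutions with bounded second derivatives are solutions. Comparing $g_J$ with paraboloids in $\{g_J>0\}$ gives the usual non-degeneracy estimate
\begin{equation}\label{nondeg}
\sup_{B_r(x)}g_J\ge\frac{\ell_J}{2d}r^2\qquad\text{for }x\in\overline{\{g_J>0\}}.
\end{equation}

\subsection{The problem on the sphere}\label{ssphere}

Let $\bS:=\partial B_1$ and $\cL:=\Delta_\bS+2d$. The kernel of $\cL$ consists of the homogeneous harmonic polynomials of degree two. We define
\[
\cB(\varphi,\psi):=\int_\bS\langle\nabla\varphi,\nabla\psi\rangle-2d\langle\varphi,\psi\rangle,\qquad
\cF(\varphi):=\frac12\cB(\varphi,\varphi)+\int_\bS\langle\ell,\varphi\rangle.
\]

\begin{definition}
A triple $(\varphi,\lambda,\zeta)$, with $\varphi\in H^2\cap C(\bS;\R^n)$ and $\lambda,\zeta\in L^\infty(\bS;\R^n)$, is an \emph{almost solution} if
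\begin{equation}\label{almost}
\cL\varphi=\ell-A\lambda+\zeta,\qquad\varphi\ge0,\qquad\lambda\ge0,\qquad\lambda\cdot\varphi=0.
\end{equation}
\end{definition}

Cones, restricted to $\bS$, are almost solutions with $\zeta=0$. Since $\cF$ is quadratic, any two almost solutions satisfy
\begin{equation}\label{diffF}
2\big(\cF(\varphi)-\cF(\varphi')\big)=\int_\bS\lambda'\cdot\varphi-\lambda\cdot\varphi'-\langle\zeta+\zeta',\varphi-\varphi'\rangle.
\end{equation}

Let $g$ be a solution with $g(x)=0$, so that also $\nabla g(x)=0$. For $r=r_0e^{-t}$ let $\varphi(t)$ be the restriction of $g_{x,r}$ to $\bS$. In polar coordinates, \eqref{EL} says that for a.e. $t$ the function $\varphi(t)$ is an almost solution with
\[
\zeta=(d+2)\varphi_t-\varphi_{tt}.
\]
The function $\zeta$ and the Lipschitz norm of $\varphi(t)$ are bounded by $C\|D^2g\|_\infty$. We use the following form of the Weiss energy (cf. \cite{weiss,sy1}):
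\[
W(x,r):=\cF(\varphi(t))-\frac12\|\varphi_t(t)\|_{L^2(\bS)}^2.
\]

\begin{lemma}\label{weisslemma}
There holds $\frac d{dt}W=-(d+2)\|\varphi_t\|_{L^2}^2$. Moreover
\begin{equation}\label{cacc}
\int_{t+1}^{t+2}\|\zeta\|_{L^2}^2\le C\int_t^{t+3}\|\varphi_t\|_{L^2}^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\frac d{dt}W=\int_\bS\langle\ell-\cL\varphi-\varphi_{tt},\varphi_t\rangle=\int_\bS\lambda\cdot\varphi_t-(d+2)|\varphi_t|^2$. The first term vanishes, because $g_J$ and $\nabla g_J$ vanish where $\lambda_J>0$.

Any two solutions satisfy $\langle\Delta(g-g'),g-g'\rangle=\lambda\cdot g'+\lambda'\cdot g\ge0$. Hence $\int\chi^2|\nabla(g-g')|^2\le4\int|\nabla\chi|^2|g-g'|^2$ for every cut-off function $\chi$. We apply this to $g_{x,r}$ and $g_{x,sr}$, divide by $(s-1)^2$ and let $s\to1$. This bounds $\varphi_{tt}$ on $(t+1,t+2)\times\bS$ by $\varphi_t$ on $(t,t+3)\times\bS$ in $L^2$, and \eqref{cacc} follows.
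\end{proof}

So $W(x,r)$ is nondecreasing in $r$ and bounded as $r\to0$, and the \emph{density} $\vartheta(x):=\lim_{r\to0}W(x,r)$ is well defined. As $W$ depends only on $g$ and $\nabla g$, the density is upper semicontinuous on $\{g=0\}$. Every blow-up $v$ at $x$ has constant Weiss energy, so it is a cone and $\cF(v)=\vartheta(x)$.

\section{The $N$-membrane problem in dimension $1$}

In this section we fix signs $\sigma\in\{-1,1\}^n$. We call \emph{block} a maximal interval of indices on which $\sigma$ is constant. Let $I^\pm:=\{J:\pm\sigma_J<0\}$, and write $G^\pm,P^\pm$ for $G^{I^\pm},P^{I^\pm}$. The matrix $G:=G^++G^-$ is the inverse of the matrix $A^{bl}$ obtained from $A$ by deleting the entries which link different blocks. In particular $G_{JK}=0$ if $J$ and $K$ lie in different blocks.

\subsection{Profiles with displaced free boundaries}

For $y\in\R^n$ let
\[
\Theta(y):=\max\Big\{k\cdot y-\frac12k\cdot Ak\ :\ \sigma_Jk_J\le0\ \text{for all }J\Big\}.
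\]
This is the Legendre transform of a uniformly convex function. So $\Theta\in C^{1,1}$ and the maximizer is $k=\nabla\Theta(y)$. Setting $p:=y-Ak$, the maximizer is characterized by
\begin{equation}\label{kkt}
\sigma_Jk_J\le0\le\sigma_Jp_J,\qquad k_Jp_J=0\qquad\text{for all }J.
\end{equation}
If $I=\{J:k_J\ne0\}$, then $k=G^Iy$, $p=P^Iy$ and $\Theta(y)=\frac12y\cdot G^Iy$. The set of $y$ corresponding to a given $I$ is convex. For $s\in\R$ and $\xi\in\R^n$ we evaluate these objects at
\[
y=y(s,\xi):=L(s\one-\xi),
\]
and write $k(s,\xi)$, $p(s,\xi)$, $I(s,\xi)$.

\begin{lemma}\label{profile}
There are Lipschitz, positively $1$-homogeneous functions $b_J(\xi)$ such that $I(s,\xi)=\{J:\sigma_J(s-b_J(\xi))<0\}$. The functions
\[
H_J(s,\xi):=\int_{b_J(\xi)}^sp_J(s',\xi)\,ds'
\]
have the following properties.
\begin{itemize}
\item[i)] $H$ is positively $2$-homogeneous, has Lipschitz gradient on $\R\times\R^n$, and $\partial_s^2H=\ell-A\lambda^{I(s,\xi)}$.
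\item[ii)] $H_J=0$ if $J\in I(s,\xi)$, and $H_J\ge\frac{\ell_J}2(s-b_J(\xi))^2$ otherwise.
\item[iii)] There are positively $2$-homogeneous maps $E^\pm$ of class $C^{1,1}$, with $E^\pm_J=0$ for $J\in I^\pm$, such that
\[
H(s,\xi)=\frac{s^2}2P^\pm\ell-sP^\pm L\xi+E^\pm(\xi)\qquad\text{if }\pm s\ge\max_J|b_J(\xi)|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $\xi$, the line is divided into finitely many intervals on which $I$ is constant. On each of them $\partial_sk=\lambda^I$ and $\partial_sp=\ell-A\lambda^I$. By Lemma \ref{alg}, $k_J+p_J$ increases in $s$ with slope bounded below by a positive constant. It is also Lipschitz in $\xi$, so it has a unique zero $b_J(\xi)$, which is Lipschitz and homogeneous. By \eqref{kkt}, $k_J\ne0$ exactly when $\sigma_J(k_J+p_J)<0$, and $k_J=p_J=0$ at $s=b_J$. This gives the formula for $I$. It also gives ii), since $p_J=0$ for $J\in I$ and $\partial_sp_J\ge\ell_J$ for $J\notin I$.

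The derivative $\partial_sH=p$ is Lipschitz. Since $p_J(b_J,\xi)=0$,
\[
\nabla_\xi H_J\cdot\eta=-\int_{b_J(\xi)}^s\big(P^{I(s',\xi)}L\eta\big)_J\,ds'.
\]
The integrand is a step function with finitely many possible values, jumping only at the points $b_K(\xi)$. So this derivative is Lipschitz too, and i) holds. In the ranges of iii) we have $p=P^\pm y$, and the formula follows by integration.
\end{proof}

Note that $x\mapsto H(x_d,0)$ is the half-space cone with signs $\sigma$ and direction $e_d$.

\subsection{The reduced energy}

We define
\[
\Phi(\xi):=\int_\R Q(y(s,\xi))\,ds,\qquad Q(y):=\Theta(y)+\Theta(-y)-\frac12y\cdot Gy.
\]
Since $-y(s,\xi)=y(-s,-\xi)$, the function $Q$ vanishes near $y(s,\xi)$ when $|s|>C|\xi|$. So $\Phi$ is $C^1$, even and positively $3$-homogeneous.

\begin{lemma}\label{grad}
Let $E:=E^+-E^-$. Then $\nabla\Phi(\xi)\cdot\eta=\langle E(\xi)-E(-\xi),L\eta\rangle$ for all $\xi,\eta\in\R^n$.
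\end{lemma}

\begin{proof}
For $R$ large,
\[
\nabla\Phi(\xi)\cdot\eta=-L\eta\cdot\int_{-R}^R\big(k(s,\xi)-k(s,-\xi)-Gy(s,\xi)\big)ds.
\]
We have $Ak=y-\partial_sH$ and $A^{-1}P^\pm=A^{-1}-G^\pm$. Hence Lemma \ref{profile} iii) gives
\[
\int_{-R}^Rk(s,\xi)\,ds=-R\,GL\xi-A^{-1}E(\xi)+\frac{R^2}2(G^+-G^-)\ell.
\]
We conclude since $\int_{-R}^RGy\,ds=-2R\,GL\xi$.
\end{proof}

Let $\mu:=G\ell$, whose components are positive, and let $\beta_J(\xi):=(GL\xi)_J/\mu_J$. The map $\beta$ is a linear isomorphism, and $\beta(\eta)=\eta$ whenever $\eta$ is constant on each block.

\begin{lemma}\label{lower}
For every $\xi$,
\[
\Phi(\xi)\ge\sum_{J=1}^{n-1}\sigma_J\sigma_{J+1}\frac{\mu_J\mu_{J+1}}{6\,\omega_{J+1}}\,|\beta_J(\xi)-\beta_{J+1}(\xi)|^3.
\]
\end{lemma}

\begin{proof}
Let $\kappa:=Gy$, so that $\kappa_J=\mu_J(s-\beta_J)$ and $y=A^{bl}\kappa$. Write $\kappa=k'+k''$, where $k'_J=\kappa_J$ if $\sigma_J\kappa_J<0$ and $k'_J=0$ otherwise. Using $k'$ as a competitor for $\Theta(y)$ and $-k''$ for $\Theta(-y)$, we get
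\[
Q(y)\ge\frac12\kappa\cdot A^{bl}\kappa-\frac12k'\cdot Ak'-\frac12k''\cdot Ak''.
\]
The diagonal terms cancel because $k'_Jk''_J=0$. The expression $k'_Jk'_{J+1}+k''_Jk''_{J+1}$ equals $(\kappa_J\kappa_{J+1})_+$ if $\sigma_J=\sigma_{J+1}$, and $-(\kappa_J\kappa_{J+1})_-$ otherwise, where $a_-:=\max\{-a,0\}$. Therefore
\[
Q(y)\ge\sum_J\frac{\sigma_J\sigma_{J+1}}{\omega_{J+1}}(\kappa_J\kappa_{J+1})_-,
\]
and it remains to integrate in $s$.
\end{proof}

\begin{lemma}\label{concave}
Let $\eta\in\R^n$ be constant on each block. Then $\tau\mapsto\Phi(\xi+\tau\eta)$ is concave for every $\xi$. Moreover $\Phi(\eta)<0$, unless $\eta$ is a multiple of $\one$, in which case $\Phi(\eta)=0$.
\end{lemma}

\begin{proof}
Fix $\tau$, and let $I=I(s,\xi+\tau\eta)$, $\tilde I=I(-s,-\xi-\tau\eta)$. For all but finitely many $s$ these sets are locally constant, and the Hessian of $Q$ at $y(s,\xi+\tau\eta)$ is $X(s):=G^I+G^{\tilde I}-G$. By dominated convergence,
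\[
\frac{d^2}{d\tau^2}\Phi(\xi+\tau\eta)=\int_\R\sum_{J,K}\eta_J\eta_K\,\ell_J\ell_KX_{JK}\,ds.
\]
The function $s\mapsto\nabla Q(y(s,\xi+\tau\eta))$ is Lipschitz and compactly supported, so $\int_\R X\ell\,ds=0$. Consequently $\int_\R\sum_{J,K}\eta_J^2\ell_J\ell_KX_{JK}\,ds=0$. We subtract this identity, use the symmetry of $X$, and recall that $(\eta_J-\eta_K)G_{JK}=0$. This gives
\begin{equation}\label{hess}
\frac{d^2}{d\tau^2}\Phi(\xi+\tau\eta)=-\frac12\int_\R\sum_{J,K}(\eta_J-\eta_K)^2\ell_J\ell_K\big(G^I+G^{\tilde I}\big)_{JK}\,ds\le0.
\end{equation}

For $\xi=0$ and $\tau=1$ the left-hand side equals $6\Phi(\eta)$ by homogeneity. So $\Phi(\eta)\le0$, with equality if $\eta$ is a multiple of $\one$. Conversely, assume $\Phi(\eta)=0$. By \eqref{hess} and Lemma \ref{alg}, for a.e. $s$ the vector $\eta$ is constant on every interval of indices contained in $I$ or in $\tilde I$. For $J\in I$ this implies $k_J(s,\eta)=(s-\eta_J)\lambda^I_J$. Letting $s\to b_J(\eta)$, where $k_J$ vanishes, we find $b_J(\eta)=\eta_J$. In the same way $b_J(-\eta)=-\eta_J$. Hence
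\[
I=\{J:\sigma_J(s-\eta_J)<0\},\qquad\tilde I=\{J:\sigma_J(s-\eta_J)>0\}.
\]
If $\eta_J\ne\eta_{J+1}$, then $\sigma_J=-\sigma_{J+1}$. For $s$ between $\eta_J$ and $\eta_{J+1}$, the indices $J$ and $J+1$ then both belong to $I$ or both belong to $\tilde I$. This is a contradiction.
\end{proof}

\subsection{Critical points of the averaged energy}

We write $x=(x',x_d)$, and denote by $\bS'$ the unit sphere of $\R^{d-1}$, with the counting measure if $d=2$. For an $n\times(d-1)$ matrix $B$ let
\[
\Psi(B):=\int_{\bS'}\Phi(B\theta)\,d\theta.
\]

\begin{proposition}\label{nocrit}
If $D\Psi(B)=0$, then all the rows of $B$ are equal. In particular, there is $c>0$ such that $|D\Psi(B)|\ge c|B|^2$ whenever the first row of $B$ is zero.
\end{proposition}

\begin{proof}
By homogeneity $\Psi(B)=0$. Proceeding one block at a time, we can choose a matrix $T$, with equal rows on each block, such that $B':=B+T$ satisfies
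\[
\beta_J(B'\theta)=\beta_{J+1}(B'\theta)\qquad\text{for all $\theta$, whenever }\sigma_J\ne\sigma_{J+1}.
\]
By Lemma \ref{concave}, $\Psi(B')\le\Psi(B)+D\Psi(B)[T]=0$. On the other hand, the negative terms of Lemma \ref{lower} vanish at $\xi=B'\theta$. So the remaining terms vanish as well, and $\beta(B'\theta)$ is a multiple of $\one$ for all $\theta$. Thus $B'$ has equal rows, and $B$ has equal rows on each block. Now Lemma \ref{concave} gives $\Phi(B\theta)\le0$. Since $\Psi(B)=0$, equality holds for all $\theta$, and then $B\theta$ is always a multiple of $\one$. The last assertion follows by compactness, as $D\Psi$ is continuous and positively $2$-homogeneous.
\end{proof}

\section{A \L ojasiewicz inequality on the sphere}

\subsection{Half-space cones}

\begin{proposition}\label{lojhalf}
Let $v$ be a half-space cone. There are $\delta,C>0$ such that every almost solution with $\|\varphi-v\|_{L^\infty(\bS)}\le\delta$ satisfies
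\[
|\cF(\varphi)-\cF(v)|\le C\big(\|\zeta\|_{H^{-1}}^2+\|\zeta\|_{L^1}^{3/2}\big).
\]
If $\zeta=0$, then $\varphi$ is a rotation of $v$.
\end{proposition}

\begin{proof}
We may assume $v(x)=H(x_d,0)$. The proof has four steps.

{\bf Step 1: approximate solutions.} For a matrix $B$ let $\eps:=|B|$ and
\[
U^B(x):=H(x_d,Bx'),\qquad\lambda^B(x):=\lambda^{I(x_d,Bx')},\qquad\zeta^B:=\Delta_{x'}U^B.
\]
By Lemma \ref{profile}, $U^B$ is $2$-homogeneous and $(U^B,\lambda^B,\zeta^B)$ is an almost solution with $|\zeta^B|\le C\eps^2$. We fix $\Lambda\ge1$ such that $|b_J(Bx')|\le\Lambda\eps|x'|$ for all $J$ and $B$. For small $\eps$, the products $\lambda^B\cdot v$ and $\lambda^0\cdot U^B$ are supported in the band $\{|x_d|\le\Lambda\eps\}$ of $\bS$, where they are $O(\eps^2)$. Also $|U^B-v|\le C\eps$. So \eqref{diffF} gives
\begin{equation}\label{FU}
|\cF(U^B)-\cF(v)|\le C\eps^3.
\end{equation}
The derivative of $U^B$ at $B=0$ in the direction of a matrix $T$ is
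\[
Y^T(x):=-x_d\,P^\pm LTx'\qquad\text{for }\pm x_d\ge0.
\]

We minimize $\|\varphi\circ O-U^B\|_{L^2(\bS)}$ among rotations $O$ and matrices $B$ with zero first row and $|B|\le1$. We claim that, as $\delta\to0$, the minimizers satisfy $B\to0$ and $\varphi\circ O\to v$ uniformly. Indeed, any limit point satisfies $v\circ O=U^B$. Then the free boundaries $\{x_d=b_J(Bx')\}$ of $U^B$ coincide. On them $k=p=0$, hence $y=0$, that is $Bx'=x_d\one$. So $B$ has equal rows, $B=0$ and $v\circ O=v$.

We replace $\varphi$ by $\varphi\circ O$ and set $U:=U^B$, $w:=\varphi-U$. By minimality, $w$ is orthogonal in $L^2$ to $\partial_BU^B[T]$ for all $T$ with zero first row, and to $(x_d\partial_j-x_j\partial_d)U$ for $j<d$. As $B\to0$ these functions converge uniformly, respectively, to $Y^T$ and to the function $Y^{T'}$ in which all the rows of $T'$ equal $e_j$. The limits span the space of all the $Y^T$.

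{\bf Step 2: estimate of $w$.} Let $\alpha:=\|\zeta\|_{H^{-1}}$ and $\rho:=\alpha+\eps^2$. Subtracting the equations, for $\psi\in H^1$ we get
\begin{equation}\label{weak}
\cB(w,\psi)=\int_\bS(\lambda-\lambda^B)\cdot\psi-\langle\zeta-\zeta^B,\psi\rangle.
\end{equation}
The choice $\psi=w$ yields
\begin{equation}\label{mono}
\|\nabla w\|_{L^2}^2+\int_\bS(\lambda\cdot U+\lambda^B\cdot\varphi)\le2d\|w\|_{L^2}^2+C\rho\|w\|_{H^1}.
\end{equation}
We claim that, if $\delta$ is small,
\begin{equation}\label{west}
\|w\|_{H^1}\le C\rho,\qquad\int_\bS(\lambda\cdot U+\lambda^B\cdot\varphi)\le C\rho^2.
\end{equation}
By \eqref{mono} it suffices to prove the first bound. If it fails, there is a sequence with $\delta\to0$ and $\rho=o(\|w\|_{H^1})$. Let $\hat w$ be a weak limit of $w/\|w\|_{H^1}$. By \eqref{mono} and the compact embedding in $L^2$, $\hat w\ne0$. Note that $\|w\|_{H^1}\to0$, again by \eqref{mono}.

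On a compact subset of $\{\sigma_Jx_d<0\}$ we eventually have $w_J=\varphi_J\ge0$ and $\lambda^B_J\ge c>0$. By \eqref{mono} the integral of $w_J$ on this set is $O(\|w\|_{H^1}^2)$. So $\hat w_J=0$ on $\{\sigma_Jx_d<0\}$. On a compact subset of $\{\sigma_Jx_d>0\}$ we eventually have $\varphi_J>0$ and $U_J>0$, hence $\lambda_J=\lambda_J^B=0$.

Let $V^\pm:=\{a:a_J=0\text{ for }J\in I^\pm\}$. We have shown that on the hemisphere $\{\pm x_d>0\}$ the function $\hat w$ takes values in $V^\pm$. By \eqref{weak}, $\cB(\hat w,\psi)=0$ for all $V^\pm$-valued test functions supported there. So $\cL\hat w=0$ on both open hemispheres. Every component of $\hat w$ vanishes on one hemisphere, so $\hat w$ has zero trace on the equator. By odd reflection, $\hat w=x_da^\pm(x')$ for $\pm x_d>0$, with $a^\pm:\R^{d-1}\to V^\pm$ linear. By Lemma \ref{alg} iii), $\hat w=Y^T$ for some $T$. The orthogonality conditions of Step 1 then force $\hat w=0$, a contradiction.

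From \eqref{diffF}, \eqref{FU} and \eqref{west} we obtain
\begin{equation}\label{Fest}
|\cF(\varphi)-\cF(v)|\le C(\alpha^2+\eps^3).
\end{equation}

{\bf Step 3: the error term detects $D\Psi$.} By Lemma \ref{profile} iii), $\zeta^B=\Delta_{x'}[E^\pm(Bx')]$ where $\pm x_d>\Lambda\eps$. This function is $V^\pm$-valued, and $P^\pm$ is the orthogonal projection on $V^\pm$. So, for $|T|=1$,
\[
\int_\bS\langle\zeta^B,Y^T\rangle=-\int_{\bS\cap\{x_d>0\}}x_d\,\big\langle\Delta_{x'}[E(Bx')],LTx'\big\rangle+O(\eps^3).
\]
The function $\Delta_{x'}[E(Bx')]$ is $0$-homogeneous, and on $\bS'$ it equals $(\Delta_{\bS'}+2(d-1))E(B\theta)$. Moreover $\Delta_{\bS'}\theta=-(d-2)\theta$. Integrating by parts on $\bS'$, we see that the integral on the right is a positive dimensional multiple of
\[
\int_{\bS'}\langle E(B\theta),LT\theta\rangle\,d\theta=\frac12\int_{\bS'}\langle E(B\theta)-E(-B\theta),LT\theta\rangle\,d\theta=\frac12D\Psi(B)[T].
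\]
The last equality is Lemma \ref{grad}. By Proposition \ref{nocrit}, if $\delta$ is small we can choose $T$ with $|T|=1$ such that $Y:=Y^T$ satisfies
\begin{equation}\label{force}
\Big|\int_\bS\langle\zeta^B,Y\rangle\Big|\ge c\eps^2.
\end{equation}

{\bf Step 4: estimate of $\eps$.} Assume $\eps>0$. We have $Y_J=(\sigma_Jx_d)_+a_J(x')$ with $a_J$ linear. Let
\[
Y^\eps_J:=(\sigma_Jx_d-2\Lambda\eps)_+a_J(x').
\]
Then $\|Y^\eps-Y\|_\infty\le C\eps$ and $\|Y^\eps-Y\|_{H^1}\le C\eps^{1/2}$. By Lemma \ref{profile} ii), $\lambda^B\cdot Y^\eps=0$ and $|Y^\eps_J|\le CU_J/\eps$. Testing \eqref{weak} with $Y^\eps$ and using \eqref{west} and \eqref{force}, we get
\begin{equation}\label{almostthere}
c\eps^2\le|\cB(w,Y)|+C\big(\rho\eps^{1/2}+\rho^2/\eps+\|\zeta\|_{L^1}+\eps^3\big).
\end{equation}
On each hemisphere $Y$ is a harmonic quadratic polynomial. By Green's formula, $|\cB(w,Y)|$ is bounded by a multiple of the integral of $|w|$ on the equator. On the band $D_J:=\{-2\Lambda\eps<\sigma_Jx_d<-\Lambda\eps\}$ we have $w_J=\varphi_J\ge0$ and $\lambda_J^B\ge c$. Integrating along meridians and using \eqref{west},
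\[
\int_{\bS\cap\{x_d=0\}}|w_J|\le\frac C\eps\int_{D_J}\varphi_J+C\int_{\bS\cap\{|x_d|<2\Lambda\eps\}}|\nabla w_J|\le C\big(\rho^2/\eps+\rho\eps^{1/2}\big).
\]
We insert this in \eqref{almostthere}, multiply by $\eps$ and recall that $\rho=\alpha+\eps^2$. For small $\eps$,
\[
\eps^3\le C\big(\alpha\eps^{3/2}+\alpha^2+\eps\|\zeta\|_{L^1}\big),\qquad\text{hence}\qquad\eps^3\le C\big(\alpha^2+\|\zeta\|_{L^1}^{3/2}\big)
\]
by Young's inequality. Together with \eqref{Fest} this proves the estimate. If $\zeta=0$, then $\eps=0$, and $w=0$ by \eqref{west}.
\end{proof}

\subsection{Split cones}\label{ssplit}

Let $v$ be a split cone with no identically vanishing component. Let $I_1,\dots,I_m$ be the maximal intervals of $I:=I(v)$. The multipliers of $v$ with index outside $I$ are zero. So the restriction $v_{I_a}$ is a half-space cone for the system with matrix $A_{I_aI_a}$. We first show that, close to $v$, the multipliers with index outside $I$ are controlled by $\zeta$.

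\begin{lemma}\label{mass}
There are $\delta,C>0$ such that every almost solution with $\|\varphi-v\|_\infty\le\delta$ satisfies $\|\lambda_J\|_{L^1}\le C\|\zeta\|_{L^1}$ for all $J\notin I$.
\end{lemma}

\begin{proof}
Let $S:=A^{-1}v$. For $K\notin I$ we have $\Delta S_K=F_K$, so $S_K$ is a homogeneous quadratic polynomial. For $K\in I_a$ we solve the equations $(AS)_{K'}=v_{K'}$, $K'\in I_a$. This shows that $S_K$ is the sum of a quadratic polynomial and a $2$-homogeneous function of one variable. Hence, for $J\notin I$,
\[
v_J=(AS)_J=q_0(x)+c\,(x\cdot e)|x\cdot e|+c'(x\cdot e')|x\cdot e'|,
\]
where $q_0$ is a homogeneous quadratic polynomial and $e,e'$ are unit vectors. We may assume that either $c'=0$ or $e,e'$ are linearly independent. Since $v_J>0$ a.e., Lemma \ref{opt} gives $\Delta v_J\ge\ell_J$ a.e. Therefore $\Delta q_0-2|c|-2|c'|\ge\ell_J$. The polynomial $q_1:=q_0-|c|(x\cdot e)^2-|c'|(x\cdot e')^2$ thus satisfies $q_1\le v_J$ and $\Delta q_1\ge\ell_J$.

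The polynomial $q:=\frac{\Delta q_1}{2d}|x|^2-q_1$ is harmonic, and $q\ge\frac{\ell_J}{2d}-v_J$ on $\bS$. Where $\lambda_J>0$ we have $\varphi_J=0$, so $v_J\le\delta$ and $q\ge\frac{\ell_J}{4d}$ for small $\delta$. The $J$-th difference of barycenters satisfies
\[
\cL(A^{-1}\varphi)_J=F_J-\lambda_J+(A^{-1}\zeta)_J.
\]
Testing with $q$, which has zero mean and lies in the kernel of $\cL$, gives $\int_\bS\lambda_Jq=\int_\bS(A^{-1}\zeta)_Jq$. The conclusion follows.
\end{proof}

\begin{proposition}\label{loj}
Let $v$ be a split cone with no identically vanishing component, and let $M>0$. Set $p:=3/2$ if $v$ is a half-space cone, and $p:=1+2/\max\{d-1,4\}$ otherwise. There are $\delta,C>0$ such that every almost solution with $\|\varphi-v\|_\infty\le\delta$ and $|\lambda|+|\zeta|\le M$ satisfies
\[
|\cF(\varphi)-\cF(v)|\le C\|\zeta\|_{L^2}^p.
\]
\end{proposition}

\begin{proof}
For half-space cones this follows from Proposition \ref{lojhalf}. In the general case let $\lambda'$ be equal to $\lambda$ in the components outside $I$ and to zero in the others, and let $\zeta':=\zeta-A\lambda'$. Then $\zeta'$ is bounded, and $\|\zeta'\|_{L^1}\le C\|\zeta\|_{L^1}$ by Lemma \ref{mass}. By the Sobolev inequality on $\bS$, the space $L^{2/p}$ embeds in $H^{-1}$. Hence
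\begin{equation}\label{zetaprime}
\|\zeta'\|_{H^{-1}}^2+\|\zeta'\|_{L^1}^{3/2}\le C\|\zeta\|_{L^1}^p.
\end{equation}
By Lemma \ref{alg} ii),
\[
\cF(\varphi)=\sum_{a=1}^m\cF_a(\varphi_{I_a})+\cF(P^I\varphi),
\]
where $\cF_a$ is the energy of the system with matrix $A_{I_aI_a}$. The triple $(\varphi_{I_a},\lambda_{I_a},\zeta'_{I_a})$ is an almost solution of that system. By Proposition \ref{lojhalf} and \eqref{zetaprime},
\[
|\cF_a(\varphi_{I_a})-\cF_a(v_{I_a})|\le C\|\zeta\|_{L^1}^p.
\]
Finally, $P^IA$ annihilates the vectors supported in $I$. So $\cL P^Iv=P^I\ell$, and $z:=P^I(\varphi-v)$ solves $\cL z=P^I\zeta'$. Expanding in spherical harmonics,
\[
|\cF(P^I\varphi)-\cF(P^Iv)|=\frac12|\cB(z,z)|\le C\|\cL z\|_{H^{-1}}^2\le C\|\zeta\|_{L^1}^p.\qedhere
\]
\end{proof}

\section{Convergence of rescalings and structure of the free boundary}

\begin{proposition}\label{conv}
Let $v$ and $p$ be as in Proposition \ref{loj}, let $\gamma:=\frac{p-1}{2-p}$ and $M>0$. There are $\delta_1,C>0$ with the following property. Let $g$ be a solution near $\overline{B_{r_0}(x)}$ with $g(x)=0$, $|D^2g|\le M$ and
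\[
\|g_{x,r_0}-v\|_{L^\infty(\bS)}<\delta_1,\qquad\cF(v)\le\vartheta(x)\le W(x,r_0)<\cF(v)+\delta_1.
\]
Then there is a cone $v^x$ such that $\|g_{x,r}-v^x\|_{L^2(\bS)}\le C(\log(r_0/r))^{-\gamma}$ for $r<r_0$. If $v$ is a half-space cone, then $v^x$ is a rotation of $v$.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{ssphere}, and let $\delta$ be as in Proposition \ref{loj}. By Lemma \ref{weisslemma},
\[
D(t):=\int_t^\infty\|\varphi_t\|_{L^2}^2=\frac{W(x,r_0e^{-t})-\vartheta(x)}{d+2}\le\cF(\varphi(t))-\cF(v).
\]
Let $a_i:=D(3i)\le\delta_1\le1$. Suppose that $\|\varphi(t)-v\|_\infty\le\delta$ on $[3i,3i+3]$. By Proposition \ref{loj}, H\"older's inequality and \eqref{cacc},
\[
a_{i+1}\le\int_{3i+1}^{3i+2}D\le C\int_{3i+1}^{3i+2}\|\zeta\|_{L^2}^p\le C(a_i-a_{i+1})^{p/2}.
\]
Since $2/p>1$ and $a_i\le1$, this implies
\begin{equation}\label{rec}
a_i^{2/p}\le C(a_i-a_{i+1}).
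\end{equation}
Let $\theta:=1-1/p$. If $a_i>0$, by \eqref{rec} and the concavity of $a\mapsto a^\theta$ we get
\begin{equation}\label{length}
\int_{3i}^{3i+3}\|\varphi_t\|_{L^2}\le\sqrt{3(a_i-a_{i+1})}\le Ca_i^{-1/p}(a_i-a_{i+1})\le C(a_i^\theta-a_{i+1}^\theta).
\end{equation}
If $a_i=0$, the first and last terms are both zero.

Assume that $\|\varphi(t)-v\|_\infty\le\delta$ on $[0,3j]$. Summing \eqref{length} over $i<j$, we find $\|\varphi(t)-\varphi(0)\|_{L^2}\le Ca_0^\theta+\sqrt{3a_0}$ on $[0,3j+3]$. The functions $\varphi(t)$ are uniformly Lipschitz. So, if $\delta_1$ is small, $\|\varphi(t)-v\|_\infty\le\delta$ on $[0,3j+3]$. By induction, \eqref{rec} and \eqref{length} hold for all $i$.

As long as $a_{i+1}>0$, \eqref{rec} gives $a_{i+1}^{1-2/p}-a_i^{1-2/p}\ge c>0$. Hence $a_i\le Ci^{-p/(2-p)}$ and
\[
\int_{3i}^\infty\|\varphi_t\|_{L^2}\le Ca_i^\theta\le Ci^{-\gamma}.
\]
So $\varphi(t)$ converges, at the stated rate, to a cone $v^x$ with $\|v^x-v\|_{L^\infty(\bS)}\le\delta$. The last assertion follows from Proposition \ref{lojhalf} with $\zeta=0$.
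\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $v_J\equiv0$, then $g_J$ vanishes near $x_0$ by \eqref{nondeg}. We merge the corresponding membranes, which changes neither the Weiss energy nor the fact that $v$ is split. If no gap is left there is nothing to prove. Otherwise we may assume that no component of $v$ vanishes identically.

We have $\vartheta(x_0)=\cF(v)$, and $g_{x_0,r}\to v$ along a sequence. So the assumptions of Proposition \ref{conv} hold at $x_0$ for some $r_0$. Hence $g_{x_0,r}$ converges as $r\to0$, necessarily to $v$. The exponent $\frac{p-1}{2-p}$ equals $1$ for $p=\frac32$, and $\frac2{d-3}$ for $p=1+\frac2{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
We make the same reduction, and intersect $Z$ with a small closed ball centered at $x_0$. The resulting set, still denoted by $Z$, is compact because $\vartheta$ is upper semicontinuous. By continuity in $x$, Proposition \ref{conv} applies at every $x\in Z$ with the same $r_0$. Thus $g_{x,r}\to v^x$ uniformly for $x\in Z$. By the $C^{1,1}$ bound, the map $x\mapsto v^x$ is continuous with values in $C^1_{loc}(\R^d)$.

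For distinct $x,y\in Z$ let $r=|y-x|$ and $z=(y-x)/r$. Since $g_{y,r}=g_{x,r}(\cdot+z)$, for every fixed $R$ and small $r$
\begin{equation}\label{compat}
\|v^x(\cdot+z)-v^y\|_{L^2(B_R)}\le C_R|\log r|^{-\gamma}.
\end{equation}
Hence every limit point $(x,z)$, as $r\to0$, satisfies $v^x(\cdot+z)=v^x$. By homogeneity this means $\partial_zv^x\equiv0$.

Let $K(x)$ be the $d\times d$ matrix with entries $\int_{B_1}\langle\partial_iv^x,\partial_jv^x\rangle$. It is continuous on $Z$, and its kernel is the spine of $v^x$. We have just shown that $K(x)(y-x)=o(|y-x|)$, uniformly on $Z$. By Whitney's extension theorem there is $h\in C^1(\R^d;\R^d)$ with $h=0$ and $Dh=K$ on $Z$. Since $K(x_0)$ has rank $d-k$, the implicit function theorem, applied to $d-k$ suitable components of $h$, gives the first claim.

If $v$ is a half-space cone with direction $e$, then $v^x$ is the half-space cone with the same signs and with a direction $\nu_x$ close to $e$. Moreover $\nu_x\cdot z\to0$ uniformly as $r\to0$. Consider the map which sends $(\nu,a)\in\bS\times\R$ to the function $X\mapsto(\sigma_1(\nu\cdot X+a))_+^2$ in $L^2(B_1)$. It is $C^1$ with injective differential at $(e,0)$, so it is bi-Lipschitz near that point. Therefore \eqref{compat} yields
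\[
|\nu_x-\nu_y|+\frac{|\nu_x\cdot(y-x)|}{|y-x|}\le\frac C{|\log|y-x||}.
\]
These are the compatibility conditions in Whitney's extension theorem with a modulus of continuity \cite{glaeser}. It provides a function $h$ with $h=0$ and $\nabla h(x)=\nu_x$ on $Z$, whose gradient has modulus $C/|\log r|$. Near $x_0$, the zero set of $h$ is the required hypersurface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Fix an interval $I$ of indices. In the open set where the gaps adjacent to $I$ are positive, $(g_J)_{J\in I}$ solves a problem of the form \eqref{energy} with $|I|+1$ membranes. Let $E_I$ be the subset where all these gaps vanish, and let $\Sigma_I$ be the set of points of $E_I$ at which no blow-up of this system is split. We define $\Sigma:=\bigcup_I\Sigma_I$. Outside $\Sigma$, blow-ups are unique by Theorem \ref{main}.

{\bf Step 1: size of $\Sigma$.} A cone whose spine has dimension at least $d-2$ is split by Theorem \ref{known}. So all blow-ups at points of $\Sigma_I$ have spines of dimension at most $d-3$, and we can use Almgren's stratification argument.

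Fix $x\in\Sigma_I$ and $\eps>0$. We claim that there is $\delta>0$ such that, for every $r<\delta$, the set
\[
\{y\in E_I\cap B_r(x):\ \vartheta(y)\ge\vartheta(x)-\delta\}
\]
lies within distance $\eps r$ of a $(d-3)$-plane through $x$. Otherwise we find $r_j\to0$ and $y_j\in E_I$ with the following properties: $g_{x,r_j}$ converges to a cone $v$, $\liminf\vartheta(y_j)\ge\vartheta(x)$, and $(y_j-x)/r_j$ converges to a point $z$ outside the spine of $v$. Then $v(z)=0$, and by monotonicity the Weiss energy of $v$ centered at $z$ is at least $\vartheta(x)$ at all radii. It tends to $\cF(v)=\vartheta(x)$ as the radius tends to infinity, so it is constant. Hence $v$ is homogeneous with respect to both $0$ and $z$. This implies $\partial_zv\equiv0$, a contradiction.

We divide $\Sigma_I$ into countably many pieces, on each of which, for some $j$, we have $\delta\ge1/j$ and $\vartheta$ oscillates by less than $1/j$. At each of its points and at all scales $r<1/j$, such a piece lies within $\eps r$ of a $(d-3)$-plane. Its Hausdorff dimension is then at most $d-3+o(1)$ as $\eps\to0$, see \cite[Section 3.4]{simonbook}. If $d=3$ and $\eps<1/2$, each piece is discrete. This proves the assertions on the size of $\Sigma$.

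{\bf Step 2: covering.} Let $v$ be a cone with multiplier $\lambda$. Testing \eqref{almost} with $v$ and with constants, we get
\[
\cF(v)=\frac12\int_\bS\langle\ell,v\rangle=\frac1{4d}\int_\bS\langle\ell,\ell-A\lambda\rangle.
\]
If $v$ is split, each $\lambda_J$ is constant on two complementary half-spaces, with values in a finite set. So the densities of split cones form a finite set.

Let $x_0\in\Gamma_J\setminus\Sigma$, and let $I\ni J$ be such that $x_0\in E_I$. By \eqref{nondeg} the blow-up at $x_0$ is not zero, so its spine has dimension at most $d-1$. By Theorem \ref{cover}, the points of $E_I$ near $x_0$ with the same density lie on a $C^1$ hypersurface. There are finitely many choices of $I$ and of the density, so countably many such hypersurfaces cover $\Gamma_J\setminus\Sigma$.
\end{proof}

\appendix
\section{Properties of the matrix $A$}

\begin{lemma}\label{alg}
The matrix $A$ is positive definite. For $I\subset\{1,\dots,n\}$ the following hold.
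\begin{itemize}
\item[i)] $G^I_{JK}>0$ if $J$ and $K$ lie in the same maximal interval of $I$, and $G^I_{JK}=0$ otherwise. If $J\in I$, then $\lambda^I_J\ge\ell_J/A_{JJ}$ and $(A\lambda^I)_J=\ell_J$. If $J\notin I$, then $(A\lambda^I)_J\le0$.
\item[ii)] $P^I$ is the orthogonal projection, with respect to $\langle\cdot,\cdot\rangle$, on $V^I:=\{a:a_J=0\text{ for }J\in I\}$. Its kernel is the image under $A$ of the vectors supported in $I$, and $\langle a,b\rangle=a\cdot G^Ib+\langle P^Ia,P^Ib\rangle$.
\item[iii)] If $I'$ is the complement of $I$, then $a\mapsto(P^Ia,P^{I'}a)$ is an isomorphism of $\R^n$ onto $V^I\times V^{I'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Setting $a_0=a_N=0$, we have $a\cdot Aa=\sum_{i=1}^N(a_i-a_{i-1})^2/\omega_i$, so $A$ is positive definite.

i) Write $A_{II}=D-C$, where $D$ is diagonal and $C$ has nonnegative entries and zero diagonal. The entry $C_{JK}$ is positive exactly when $|J-K|=1$. Since $D-C$ is positive definite, the largest eigenvalue of $D^{-1/2}CD^{-1/2}$ is less than $1$. By the Perron--Frobenius theorem this eigenvalue is the spectral radius. So $A_{II}^{-1}=\sum_{j\ge0}(D^{-1}C)^jD^{-1}$, which gives the signs of $G^I$ and the lower bound on $\lambda^I_J$. The remaining claims follow from the definition of $\lambda^I$ and the sign of the off-diagonal entries of $A$.

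ii) The vector $AG^Ia$ agrees with $a$ on $I$, so $P^Ia\in V^I$. If $k$ is supported in $I$ and $b\in V^I$, then $\langle Ak,b\rangle=k\cdot b=0$. This proves the claims on the projection and its kernel. Finally $\langle AG^Ia,AG^Ib\rangle=a\cdot G^Ib$.

iii) If $P^Ia=P^{I'}a=0$, then $A^{-1}a$ is supported both in $I$ and in $I'$, so $a=0$. The two spaces have the same dimension.
\end{proof}

\end{document}
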